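\documentclass[preprint,12pt]{elsarticle}
\biboptions{numbers,sort&compress}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\M}{\widetilde K_p}
\newcommand{\pp}{\mathfrak p}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
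\begin{document}
\begin{frontmatter}
\title{Uniform bounds for primary torsion of elliptic curves over $\Z_p^r$-extensions of abelian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $K$ be an abelian number field and let $\M$ be the compositum of its $\Z_p$-extensions. For each prime $\ell\neq p$, we prove that the $\ell$-primary torsion of elliptic curves over $\M$, and over its extensions of any fixed degree, is uniformly bounded. The curves need not descend to $K$ or to a fixed layer. This extends Manin's theorem to infinite extensions over which modular Jacobians can have infinite rank. For an arbitrary number field $K$, we deduce the same conclusion from the finiteness of one Selmer group over $K$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $K$ be a number field, $p$ a prime, and $\M$ the compositum of the $\Z_p$-extensions of $K$. Then $\Gal(\M/K)\simeq\Z_p^r$, where $r$ exceeds the number of complex places of $K$. We ask how much torsion an elliptic curve over $\M$ can have when nothing is assumed about its field of definition. Over a number field, Manin bounded each primary part of the torsion \cite{Manin}, and Merel bounded the whole group in terms of the degree \cite{Merel}. Applied to the finite layers of $\M$, these bounds depend on the layer. We show that for Manin's theorem, away from $p$, this dependence can be removed.

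\begin{theorem}\label{thm:main}
Let $K$ be an abelian number field, let $p$ and $\ell$ be distinct primes, and let $d\geq1$. There is an integer $k=k(K,p,\ell,d)$ such that
\[
 E(F)[\ell^\infty]\subset E[\ell^k]
\]
for every extension $F/\M$ of degree at most $d$ and every elliptic curve $E/F$.
\end{theorem}

Torsion in such towers has been studied for curves defined over $\Q$. Chou--Daniels--Krijan--Najman determined it over the cyclotomic $\Z_p$-extensions of $\Q$ \cite{CDKN}. Avc{\i}, Li, and Xu--Yuan treated quadratic $K$ \cite{Avci,Li,XY}, starting from the classification of rational isogenies and torsion. In Theorem~\ref{thm:main} the degree of $j(E)$ is unbounded, so no such classification is available.

The theorem covers every quadratic and every cyclotomic field, the primes $p=2,3$, and curves with complex multiplication. It applies to the maximal abelian extension of $K$ unramified outside $p$, which is finite over $\M$. The condition $\ell\neq p$ cannot be omitted: for $K=\Q(\sqrt{-3})$, some CM curves have infinite $3$-primary torsion over $\widetilde K_3$ \cite[Theorem~1.3(ii)]{XY}. Our bound depends on $\ell$, and we do not obtain the analogue of Merel's theorem.

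The hypothesis on $K$ is needed only to find one modular form. Let $f$ be a newform of weight $2$ on $\Gamma_1(\ell^a)$, and regard its character $\psi$ as a character of $\Z_\ell^\times$. Let $\OO$ be the ring of integers of its coefficient field, and let $A/\Q$ be an abelian variety with $\OO$-action in the isogeny class attached to $f$. We call $f$ \emph{admissible} for $(K,p)$ if, for some prime $\pp$ of $\OO$ above $p$,
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.5em]
\item $a_p(f)\notin\pp$;
\item $\Sel_{\pp^\infty}(A/K)$ is finite;
\item $A(\M)_{\tors}$ is finite;
\item $\psi$ is trivial on the roots of unity in $\Z_\ell^\times$.
\end{enumerate}

\begin{theorem}\label{thm:general}
Let $K$ be any number field and let $\ell\neq p$. If some newform of $\ell$-power level is admissible for $(K,p)$, then the conclusion of Theorem~\ref{thm:main} holds for every $d$.
\end{theorem}

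Proposition~\ref{prop:admissible} constructs admissible forms when $K$ is abelian. For other fields their existence follows from standard conjectures; see Remark~\ref{rem:conjectures}.

The usual route to finiteness of points over a $\Z_p$-extension is to prove that a Mordell--Weil group is finitely generated and then apply Faltings's theorem \cite{Mazur,ZP,Ray}. For totally real abelian $K$, the field $\M$ is cyclotomic, and Theorem~\ref{thm:main} can be obtained in this way from Kato's theorem \cite{Kato} and Frey's argument \cite{Frey}. When $r\geq2$, Heegner points can give modular Jacobians infinite rank over $\M$ \cite{Cornut}. Even for admissible $f$, the control theorem allows the rank of $A$ to grow along a translate of a subgroup of characters.

Our proof does not use finite generation. We show only that a nonzero element of the abstract group ring $\Z[\Gal(\M/K)]$ kills $A(\M)$. A sequence of counterexamples has a limit with transcendental $j$-invariant and a rational point of every $\ell$-power order. The degeneracy maps send this curve to infinitely many points of $A$, and all of them satisfy the same Galois relation. By a monodromy argument, the curve must then be isogenous to a nontrivial conjugate. This places its $j$-invariant in a finite extension of a $\Z_p^{r-1}$-extension, and we conclude by induction on $r$.

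\paragraph{Relation to earlier methods}
The use of many degeneracy maps to one abelian variety is the idea of Dem'janenko and Manin \cite{Manin}; we replace their height pairing by monodromy. Section~\ref{sec:relation} combines the control argument of Mazur and Greenberg \cite{Mazur,Greenberg} with a theorem of Monsky \cite{Monsky}, which Tan has also applied to Selmer groups \cite{Tan}. Transferring a Galois relation of fixed length to a large field is in the spirit of Hrushovski's proof of the Manin--Mumford conjecture \cite{Hrushovski}. The action on isogeny trees is due to Elkies \cite{Elkies}. For other independence results on modular parametrizations, see \cite{BP,PT}.

\section{Galois preliminaries and isogeny trees}\label{sec:prelim}

From now on $\ell\neq p$ are fixed primes. We write $G_F$ for the absolute Galois group of a field $F$, and $T_q$, $V_q$ for integral and rational Tate modules. We count $K$ as a $\Z_p^0$-extension of itself. Every $\Z_p^r$-extension of $K$ lies in $\M$ and is unramified at $\ell$.

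Say that a field $L\subset\Qbar$ has \emph{property \textup{(B)}} if, for every $d$, there is a $k$ such that no elliptic curve over an extension of $L$ of degree at most $d$ has a rational point of order $\ell^k$. Number fields have property (B) by \cite{Merel}. Our aim is to prove it for $\M$.

We use the following theorems.
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3.5em]
\item (Rohrlich \cite{Rohrlich}; see \cite[Theorem~13.5]{Kato}.) Let $g$ be a newform of weight $2$ and $S$ a finite set of primes. Then $L(g,\chi,1)\neq0$ for all but finitely many Dirichlet characters $\chi$ unramified outside $S$.
\item (Kato \cite[Corollary~14.3]{Kato}.) If $A$ is a quotient of $J_1(N)$ over $\Q$, the field $K$ is abelian, and $L(A/K,1)\neq0$, then $\Sel_{p^\infty}(A/K)$ is finite.
\item (Monsky \cite[Theorem~2.6]{Monsky}; see \cite[Theorem~4]{Tan}.) Let $\Gamma\simeq\Z_p^r$ and $0\neq\vartheta\in\Z_p[[\Gamma]]$. There are finitely many elements $\gamma_i\neq1$ of $\Gamma$ such that each finite-order character $\chi$ with $\chi(\vartheta)=0$ is trivial on some $\gamma_i$.
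\item (\cite[Theorem~6.6]{Shimura}.) If $j$ is transcendental and $E/\Q(j)$ has invariant $j$, then the action on $E_{\tors}$ maps $G_{\Q(j)}$ onto $\GL_2(\widehat\Z)/\{\pm1\}$.
\item (Faltings \cite[Chapter~VI]{FW}.) Two elliptic curves over a finitely generated field of characteristic zero are isogenous if their rational $\ell$-adic Tate modules are isomorphic.
\end{enumerate}
Monsky's theorem places the zeros in finitely many sets $\{\chi:\chi(\gamma)=\zeta\}$, with $\gamma\neq1$ and $\zeta$ a root of unity. Replacing each $\gamma$ by a power gives the form stated in (T3).

\begin{lemma}[Descent of the $j$-invariant]\label{lem:descent}
Let $K\subset L'\subset L\subset\M$, and suppose $L'$ has property \textup{(B)}. Fix $d$ and $d'$. Then $E(F)[\ell^\infty]$ has bounded exponent as $E/F$ ranges over the elliptic curves with $[F:L]\leq d$ and $[L'(j(E)):L']\leq d'$.
\end{lemma}
\begin{proof}
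Choose a curve $E'$ over $F'=L'(j(E))$ with invariant $j(E)$. It becomes isomorphic to $E$ over an extension of $F$ of degree at most $6$. A point of order $\ell^k$ in $E(F)$ therefore gives a point $P\in E'$ of the same order and of degree at most $6d$ over $F'L$.

The image of $G_{F'L}$ in $\operatorname{Aut}(E'[\ell^k])$ has $p$-power index in the image of $G_{F'}$. Since $p\neq\ell$, this index divides $\#\GL_2(\F_\ell)$. Hence $[F'(P):L']\leq6dd'\ell^4$, and property (B) for $L'$ bounds $k$.
\end{proof}

\begin{lemma}[CM curves]\label{lem:cm}
Fix $d$. Then $E(F)[\ell^\infty]$ has bounded exponent as $E/F$ ranges over the CM curves with $[F:\M]\leq d$.
\end{lemma}
\begin{proof}
Let $K'$ be the CM field. Choose a number field $F_1\supset KK'$ over which $E$ is defined and for which $F_1\M=FK'$. Its ramification indices over $\Q$ at $\ell$ are at most $e=2d[K:\Q]$. The extension $FK'/F_1$ is unramified at $\ell$, so the inertia groups of $F_1$ above $\ell$ fix $E(F)$.

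By the theory of complex multiplication \cite[\S7]{ST}, the Artin symbol of $u\in(\OO_{F_1}\otimes\Z_\ell)^\times$ acts on $T_\ell E$ as $N_{F_1/K'}(u)^{-1}$ times a root of unity in $K'$. At each prime of $K'$ above $\ell$, the norms of units have index at most $e$ in the local units. Thus the scalar $(1+\ell)^{12\cdot e!}$ is induced by a product of inertia elements, and $(1+\ell)^{12\cdot e!}-1$ kills $E(F)[\ell^\infty]$.
\end{proof}

Let $E$ be a non-CM curve over an algebraically closed field $\Omega$ of characteristic zero. For each prime $q$, let $\mathcal T_q$ be the tree of homothety classes of lattices in $V_qE$. The isomorphism classes of curves isogenous to $E$ correspond to the families of vertices $(y_q)$ with $y_q=[T_qE]$ for all but finitely many $q$. The cyclic isogeny between two such curves has degree $\prod_q q^{\operatorname{dist}(y_q,y_q')}$.

Let a group $H$ act on $\Omega$ by automorphisms, and suppose $\sigma E$ is isogenous to $E$ for all $\sigma\in H$. Composing $\sigma:V_qE\to V_q(\sigma E)$ with an isogeny $\sigma E\to E$ defines a homomorphism $H\to\operatorname{PGL}(V_qE)$. The resulting actions on the trees induce the action of $H$ on the isogeny class; see \cite{Elkies}.

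\begin{lemma}[Finite orbits]\label{lem:tree}
Suppose the $H$-orbit of $j(E)$ is finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The group $H$ stabilizes a vertex or an edge of each $\mathcal T_q$, and it fixes $[T_qE]$ for all but finitely many $q$.
\item If $H=\langle\sigma\rangle$ and there is a cyclic isogeny $E\to\sigma E$ of degree $m$, then the orbit has at most $m^2$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
The orbit of $y=[T_qE]$ is finite, and it is a single point for all but finitely many $q$. The centre of its convex hull is a stable vertex or edge. This proves (i).

In (ii), let $c$ be the fixed point of $\sigma$ nearest to $y$ in the geometric realization of $\mathcal T_q$. For every $n$,
\[
 \operatorname{dist}(y,\sigma^ny)\leq2\operatorname{dist}(y,c)=\operatorname{dist}(y,\sigma y).
\]
Thus each $\sigma^nE$ is the quotient of $E$ by a cyclic subgroup of $E[m]$.
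\end{proof}

The next lemma is standard; the argument is that of Serre \cite[\S6]{Serre} and Ribet \cite{Ribet}.

\begin{lemma}[Independent monodromy]\label{lem:monodromy}
Let $E_0,\dots,E_s$ be elliptic curves over a finitely generated field $F_0$ of characteristic zero. Suppose their $j$-invariants are transcendental and no two are geometrically isogenous. Then the image of $G_{F_0}$ in $\prod_i\GL(T_\ell E_i)$ contains an open subgroup of $\prod_i\SL(T_\ell E_i)$.
\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the image. The algebraic closure of $\Q(j(E_i))$ in $F_0$ is a finite extension, so $\mathfrak g$ maps onto each $\mathfrak{gl}(V_\ell E_i)$ by (T4). Hence $\mathfrak s=[\mathfrak g,\mathfrak g]$ maps onto each $\mathfrak{sl}(V_\ell E_i)$.

Suppose $\mathfrak s$ does not map onto the sum of two factors, with indices $i\neq i'$. By Goursat's lemma its image there is the graph of an isomorphism, which is conjugation by some $\lambda:V_\ell E_i\to V_\ell E_{i'}$. If $(X,X')$ is in the image of $\mathfrak g$, it normalizes this graph, so $X'-\lambda X\lambda^{-1}$ is scalar. Its trace is zero by the Weil pairing. Thus $\lambda$ commutes with an open subgroup of $G_{F_0}$, contrary to (T5). A subalgebra of a sum of simple Lie algebras that maps onto every pair of factors is the whole sum. Therefore $\mathfrak s=\bigoplus_i\mathfrak{sl}(V_\ell E_i)$.
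\end{proof}

\section{Admissible newforms over abelian fields}\label{sec:forms}

Both $p$ and $\ell$ are prescribed, so we must first find a form of $\ell$-power level that is ordinary above $p$.

\begin{lemma}[An ordinary form]\label{lem:ordinary}
There is a newform $g$ of weight $2$ and $\ell$-power level such that $a_p(g)$ is a unit at some prime above $p$.
\end{lemma}
\begin{proof}
Fix an integer $b>p+1$ prime to $\ell$, and let $N$ be a large power of $\ell$. Let $X'$ be the twist of $X_1(N)_{\F_p}$ whose $\F_p$-points are the solutions of
\begin{equation}\label{eq:twisted-frobenius}
 \operatorname{Frob}(x)=\langle b\rangle x,\qquad x\in X_1(N)(\overline\F_p).
\end{equation}
We claim that there are none.

If $x=(E,P)$ is a noncuspidal solution, then $E$ has an endomorphism of degree $p$ sending $P$ to $bP$. Its trace $t$ satisfies $|t|\leq2\sqrt p$, and $N$ divides the nonzero integer $b^2-tb+p$. This is impossible for large $N$.

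A cusp is a N\'eron $m$-gon, with $m\mid N$, together with a point $P\in\mathbb G_m\times\Z/m\Z$ of order $N$ whose second coordinate is a generator \cite{DR}. An automorphism of the polygon acts on $\mathbb G_m$ and on the component group by a common sign $\varepsilon$. Frobenius acts on them by $p$ and by $1$. Since $mP\in\mathbb G_m$ has order $N/m$, equation~\eqref{eq:twisted-frobenius} gives
\[
 b\equiv\varepsilon\pmod m,\qquad b\equiv\varepsilon p\pmod{N/m}.
\]
Hence $N\leq(b+1)(b+p)$, and the claim follows.

The trace of Frobenius on the Jacobian of $X'$ is therefore $p+1$. Fix an embedding $\Qbar\to\Qbar_p$. Some Frobenius eigenvalue of $X'$ is then a $p$-adic unit. The same holds for $X_1(N)$, which becomes isomorphic to $X'$ over a finite extension. By the Eichler--Shimura relation, this unit is a root of $T^2-a_p(g)T+p\psi_g(p)$ for a newform $g$ of level dividing $N$ and character $\psi_g$. Thus $a_p(g)$ is a unit.
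\end{proof}

\begin{proposition}\label{prop:admissible}
If $K$ is abelian, some newform of $\ell$-power level is admissible for $(K,p)$.
\end{proposition}
\begin{proof}
Take $g$ as in Lemma~\ref{lem:ordinary}, and let $\mu$ be the group of roots of unity in $\Z_\ell^\times$. This group is cyclic and $\psi_g(-1)=1$, so $\psi_g|_\mu$ is a square. Hence there are Dirichlet characters $\nu$ of $\ell$-power conductor and arbitrarily large order such that $\psi_g\nu^2$ is trivial on $\mu$. Let $f$ be the newform attached to $g\otimes\nu$. It has $\ell$-power level, character $\psi_g\nu^2$, and $a_p(f)=\nu(p)a_p(g)$. This gives (A1) and (A4). We show that the other conditions hold when $\nu$ has large order.

Apart from finitely many Euler factors, which are finite and nonzero at $s=1$, the function $L(A/K,s)$ is a product of functions $L(g^\sigma,\nu^\sigma\chi,s)$. Here $\sigma\in G_\Q$ and $\chi$ is a character of $\Gal(K/\Q)$. There are finitely many $g^\sigma$ and $\chi$, so (T1) gives $L(A/K,1)\neq0$. Now (T2) gives (A2).

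Let $A_g$ be the abelian variety attached to $g$. By semistable reduction, an open subgroup $I$ of an inertia group at $\ell$ lies in $G_K$ and acts unipotently on $V_qA_g$ for all $q\neq\ell$. This subgroup fixes $\M$. If $\nu$ has large order, there is $\tau\in I$ such that $\nu(\tau)$ has order $n>1$. The representation $V_qA\otimes\Qbar_q$ is a sum of two-dimensional constituents of $V_qA_g\otimes\Qbar_q$, each twisted by a conjugate of $\nu$. Thus $c_n(\tau)^2$ kills it, where $c_n$ is the $n$-th cyclotomic polynomial. It follows that the nonzero integer $c_n(1)^2$ kills the prime-to-$\ell$ torsion of $A(\M)$.

Finally, over $K(A[\ell])$ the $\ell$-power division field is pro-$\ell$, whereas the compositum with $\M$ is pro-$p$. Hence $A(\M)[\ell^\infty]$ is defined over $K(A[\ell])$, as in \cite[Lemma~2.1]{XY}, and is finite. This proves (A3).
\end{proof}

\begin{remark}\label{rem:conjectures}
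Only the proof of (A2) used that $K$ is abelian. For any $K$, Mazur's conjecture \cite{Mazur} predicts that $A_g(K(\mu_{\ell^\infty}))$ is finitely generated. In that case $A(K)$ is finite when $\nu$ has large order, and (A2) follows from the finiteness of the Tate--Shafarevich group. These two conjectures therefore imply the conclusion of Theorem~\ref{thm:main} for every number field.
\end{remark}

\section{A Galois relation on the Mordell--Weil group}\label{sec:relation}

For the rest of the proof, $K$ is any number field and $f$ is admissible for $(K,p)$, with $A$, $\pp$, and $\psi$ as in the introduction.

\begin{proposition}\label{prop:relation}
Let $L/K$ be a $\Z_p^r$-extension with Galois group $\Gamma$. There is a nonzero finite sum $\theta=\sum_\gamma n_\gamma\gamma\in\Z[\Gamma]$ such that $\theta\cdot A(L)=0$.
\end{proposition}

Put $W=A[\pp^\infty]$, and let $\Phi$ be the fraction field of $\OO_\pp$. Let $w$ be a prime of $\Qbar$ above $p$, let $v$ be the prime of $K$ below it, and let $I_w\subset G_K$ be its inertia group. Since $A$ has good reduction at $p$, reduction at $w$ gives an exact sequence
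\[
 0\longrightarrow W_w^+\longrightarrow W\longrightarrow W_w^-\longrightarrow0
\]
with $W_w^-$ unramified. By (A1) and the Eichler--Shimura relation, the $\pp$-divisible group of $A$ is ordinary. Thus $W_w^\pm\simeq\Phi/\OO_\pp$. The Frobenius at $v$ acts on $W_w^-$ by a unit $\alpha_v\in\OO_\pp^\times$. It is a Weil number of weight one, and so is not a root of unity.

Let $\Sigma$ be the set of places of $K$ above $p$, $\ell$, and $\infty$, and let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$. For $K\subset F\subset L$, define
\[
 S(F)=\ker\Bigl(H^1(K_\Sigma/F,W)\longrightarrow
   \prod_{w\mid p}\Hom(I_w\cap G_F,W_w^-)\Bigr).
\]
Inertia acts trivially on the reduction of any point of $A$. Hence $S(F)$ contains the Kummer image of $A(F)\otimes_\OO\Phi/\OO_\pp$.

\begin{lemma}[Control]\label{lem:control}
The group $S(L)^\Gamma$ is finite.
\end{lemma}
\begin{proof}
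We begin with $S(K)$. For $v\nmid p$, the group $H^1(K_v,W)$ is finite. For $v\mid p$, the unramified cohomology $W_w^-/(\alpha_v-1)W_w^-$ is zero. The local condition defining $S(K)$ is therefore the image of $H^1(K_v,W_w^+)$. The group $H^0(K_v,W_w^+)$ is finite. So is $H^2(K_v,W_w^+)$, by local duality, because Frobenius acts on the Tate dual of $W_w^+$ by $\alpha_v$ times a root of unity. By the local Euler characteristic formula, $H^1(K_v,W_w^+)$ has $\OO_\pp$-corank $[K_v:\Q_p]$.

The local Kummer image has the same corank, since $\operatorname{Lie}(A)$ is a line over $\OO\otimes\Q$. It therefore has finite index in our local condition. Thus $\Sel_{\pp^\infty}(A/K)$ has finite index in $S(K)$, and $S(K)$ is finite by (A2).

The cokernel of the restriction map
\[
 H^1(K_\Sigma/K,W)\longrightarrow H^1(K_\Sigma/L,W)^\Gamma
\]
embeds in $H^2(\Gamma,W^{G_L})$, which is finite by (A3). It remains to show that the inverse image $S'$ of $S(L)$ is finite. A class in $S'$ gives a homomorphism $h:I_w\to W_w^-$ that is equivariant for the decomposition group. It factors through the image of $I_w$ in the abelian group $\Gamma$, where conjugation is trivial. Hence $(\alpha_v-1)h=0$. Multiplication by $\prod_{v\mid p}(\alpha_v-1)$ thus sends $S'$ into $S(K)$, so $S'$ has finite exponent. Since $H^1(K_\Sigma/K,W)$ is cofinitely generated, $S'$ is finite.
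\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
Put $\Lambda=\Z_p[[\Gamma]]$, with augmentation ideal $J$, and let $X$ be the Pontryagin dual of $S(L)$. Lemma~\ref{lem:control} shows that $X/JX$ is finite, so $X$ is finitely generated by Nakayama's lemma. By the determinant trick, $X$ is killed by an element congruent to a power of $p$ modulo $J$. Thus some nonzero $\vartheta\in\Lambda$ kills $S(L)$.

Let $F/K$ be a finite subextension of $L$. The kernel of
\[
 A(F)\otimes_\OO\Phi/\OO_\pp\longrightarrow S(L)
\]
embeds in the finite group $H^1(L/F,W^{G_L})$. As the source is divisible, $\vartheta$ kills it, and hence kills $A(F)\otimes_\OO\Phi$.

Suppose a character $\chi$ of $\Gal(F/K)$ occurs in $A(F)\otimes\Qbar_p$. The corresponding rational isotypic component of $A(F)\otimes\Q$ is a nonzero vector space over $\OO\otimes\Q$. Its completion at $\pp$ is therefore nonzero. Since $\chi$ has $p$-power order, $\Q(\chi)\otimes\Q_p$ is a field, and $\Lambda$ acts on this completion through that field. It follows that $\chi(\vartheta)=0$.

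With the elements $\gamma_i$ supplied by (T3), put
\[
 \theta=\#A(L)_{\tors}\cdot\prod_i(\gamma_i-1).
\]
The product kills $A(L)\otimes\Q$, so $\theta$ kills $A(L)$. The group $\Gamma$ is abelian and torsion-free, so $\Z[\Gamma]$ is a domain and $\theta\neq0$.
\end{proof}

\section{Independence under the degeneracy maps}\label{sec:degeneracy}

Let $X_1(\ell^a)/\Q$ be the modular curve for pairs $(E,P)$, and fix a morphism $\varphi:X_1(\ell^a)\to A$ over $\Q$ such that $f(z)\,dz$ is the pullback of an invariant differential $\omega$ on $A_\CC$. Here $z$ corresponds to $(E_z,1/\ell^a)$, where $E_z=\CC/(\Z+z\Z)$.

Let $\Omega$ be algebraically closed of characteristic zero. A \emph{marked curve} is the isomorphism class of a pair $(E,v)$, where $E/\Omega$ is an elliptic curve and $v\in T_\ell E\setminus\ell T_\ell E$. Write $v_n$ for the image of $v$ in $E[\ell^n]$. For $t\geq0$, define
\[
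 \varphi_t(E,v)=\varphi\bigl(E/\langle v_t\rangle,\;v_{t+a}\bmod\langle v_t\rangle\bigr)\in A(\Omega).
\]
Extend $\varphi_t$ additively to finite integral combinations of marked curves. These maps commute with automorphisms of $\Omega$.

\begin{proposition}\label{prop:independence}
Let $(E,v)$ be a marked curve with transcendental $j$-invariant, and let $C\subset E$ be cyclic of order $N$ prime to $\ell$. For $m\mid N$, let $\pi_m:E\to E/C[m]$ be the quotient map. Consider a nonempty finite sum
\begin{equation}\label{eq:normal-form}
 D=\sum_i\bigl(E/C[m_i],\;u_i\pi_{m_i}v\bigr),
 \qquad m_i\mid N,\quad u_i\in\Z_\ell^\times,
\end{equation}
in which $\psi(u_i)=\psi(u_{i'})$ whenever $m_i=m_{i'}$. Let $D'$ be an integral combination of marked curves with transcendental $j$-invariants, none isogenous to $E$, and let $n$ be a nonzero integer. Then
\[
 \varphi_t(nD+D')\neq0\quad\text{for some }t\geq0.
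\]
\end{proposition}
\begin{proof}
Suppose all these points vanish. Choose a finitely generated field $F_0\subset\Omega$ over which the curves, the isogenies between them, and the points of $C$ are defined. For $g\in\SL(T_\ell E)$, let $D^g$ be the sum \eqref{eq:normal-form} with $v$ replaced by $gv$.

Apply Lemma~\ref{lem:monodromy} to $E$ and to representatives of the isogeny classes in $D'$. There is an integer $b$ such that every $g\in\SL(T_\ell E)$ with $g\equiv1\pmod{\ell^b}$ is induced by an element of $G_{F_0}$ that fixes all the markings in $D'$. Applying this element to the assumed relation gives
\begin{equation}\label{eq:invariance}
 n\varphi_t(D^g)=n\varphi_t(D)
 \qquad\text{for all }t\geq0\text{ and }g\equiv1\pmod{\ell^b}.
\end{equation}
The integer $b$ does not depend on $t$.

By (T4), we can embed $\overline{F_0}$ in $\CC$ so that $(E,C,v)$ becomes
\begin{equation}\label{eq:standard}
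 \bigl(E_z,\;\langle1/N\rangle,\;(1/\ell^s)_{s\geq0}\bigr)
\end{equation}
at some point $z=z_0$ of the upper half-plane. Indeed, $\GL_2(\widehat\Z)$ is transitive on the pairs $(C,v)$. For any $z$, let $D_z$ be the sum \eqref{eq:normal-form} formed from \eqref{eq:standard}, and put $Y_t(z)=n\varphi_t(D_z)$.

Let $\delta=\left(\begin{smallmatrix}a_1&a_2\\a_3&a_4\end{smallmatrix}\right)\in\Gamma(N\ell^b)$. Multiplication by $a_3z_0+a_4$ identifies $E_{\delta z_0}$ with $E_{z_0}$. It preserves $1/N$ and changes the marking by an element $g$ as in \eqref{eq:invariance}. Hence $Y_t(\delta z_0)=Y_t(z_0)$. Both $Y_t$ and $Y_t\circ\delta$ come from morphisms over $\Qbar$ from the connected modular curve $Y(N\ell^{t+a})$ to $A$. They agree at a point with transcendental $j$-invariant, so they are equal. Thus $Y_t^*\omega$ is invariant under $\Gamma(N\ell^b)$ for every $t$.

The $i$-th term of $D_z$ contributes the image under $\varphi$ of $(E_{m_i\ell^tz},\,u_im_i/\ell^a)$. Consequently
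\[
 Y_t^*\omega=\ell^t\,h(\ell^tz)\,dz,
 \qquad
 h(z)=n\sum_i m_i\psi(u_im_i)f(m_iz).
\]
Terms with equal $m_i$ have equal coefficients. Those with the least $m_i$ therefore give a nonzero leading Fourier coefficient, and $h$ is a nonzero cusp form. The forms $h(\ell^tz)$ have distinct orders at infinity, so they are linearly independent. They all lie in the finite-dimensional space $S_2(\Gamma(N\ell^b))$, a contradiction.
\end{proof}

\begin{remark}
Some restriction on $D$ is necessary. If $a_q(f)=0$ for a prime $q\neq\ell$, then every $\varphi_t$ is constant on the Hecke divisors $T_q(E,v)$, although these are effective. In the next section we reach the form \eqref{eq:normal-form} by moving to the centre of a Galois orbit in the isogeny trees.
\end{remark}

\section{Torsion in the compositum of \texorpdfstring{$\Z_p$}{Zp}-extensions}\label{sec:proof}

We prove by induction on $r$ that every $\Z_p^r$-extension of $K$ has property (B). The case $r=0$ is known. Let $L/K$ be a $\Z_p^r$-extension with $r\geq1$ and Galois group $\Gamma$. Assume the assertion in smaller rank, and suppose that it fails for $L$.

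There are then an integer $d$ and, for every $k\geq1$, a field $F_k$ with $[F_k:L]\leq d$, an elliptic curve $E_k/F_k$, and a point $P_k\in E_k(F_k)$ of order $\ell^k$. Put $j_k=j(E_k)$. By Lemma~\ref{lem:cm}, only finitely many $E_k$ have CM.

\subsection{The limiting curve}

Fix a nonprincipal ultrafilter on the positive integers. In this section, \emph{almost all} refers to this ultrafilter. Let $\Omega$ be the corresponding ultrapower of $\Qbar$; it is an algebraically closed field. The group $\prod_kG_K$ acts on $\Omega$ coordinatewise. It contains $G_K$ diagonally, as well as the normal subgroup
\[
 \GG=\prod_kG_L.
\]
A point of $A(\Omega)$ is fixed by $\GG$ exactly when it is represented by a sequence in $A(L)$. Hence $\Gamma$ acts on $A(\Omega)^\GG$, and the element of Proposition~\ref{prop:relation} satisfies
\begin{equation}\label{eq:ultra-relation}
 \theta\cdot A(\Omega)^\GG=0.
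\end{equation}

The sequence $(E_k)$ defines an elliptic curve $E/\Omega$. The sequences $v_n=(\ell^{k-n}P_k)_{k\geq n}$ define a marking $v$ of $E$. Let $\GG_0$ consist of the $(\sigma_k)\in\GG$ such that $\sigma_k$ fixes $F_k$ for almost all $k$. This subgroup has index at most $d$. It fixes the equation of $E$ and every $v_n$.

\begin{lemma}[Separation of conjugates]\label{lem:separation}
The invariant $j(E)$ is transcendental. If $\sigma\in G_K\setminus G_L$ and $\tau\in\GG$, then $\tau\sigma E$ is not isogenous to $E$.
\end{lemma}
\begin{proof}
If $j(E)$ were algebraic, then $j_k$ would be constant for almost all $k$. This contradicts Lemma~\ref{lem:descent} with $L'=K$.

Suppose there is a cyclic isogeny $E\to\tau\sigma E$ of degree $m$. Write $\tau=(\tau_k)$ and $\sigma_k=\tau_k\sigma$. All $\sigma_k$ have the same image $\gamma\neq1$ in $\Gamma$. The $m$-th modular polynomial vanishes at $(j_k,\sigma_kj_k)$ for almost all $k$. Put $n=(m^2)!$. By Lemma~\ref{lem:tree}(ii), $\sigma_k^n$ fixes $j_k$ for almost all $k$.

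Let $\Gamma'\simeq\Z_p$ be the direct summand of $\Gamma$ containing $\gamma$, and let $L'$ be its fixed field. Then $L'/K$ is a $\Z_p^{r-1}$-extension. The stabilizer of $j_k$ in $G_{L'}$ meets $G_L$ in a subgroup of index at most $d$, and its image in $\Gamma'$ contains $\gamma^n$. Thus, for almost all $k$,
\[
 [L'(j_k):L']\leq d\,\bigl[\Gamma':\overline{\langle\gamma^n\rangle}\bigr]<\infty.
\]
The right side does not depend on $k$. Since $L'$ has property (B) by induction, this contradicts Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Centring the orbit}

Let $H\subset\GG$ be the stabilizer of the isogeny class of $E$.

\begin{lemma}[Normal form]\label{lem:normal-form}
There is a marked curve $x=(E',v')$, with $E'$ isogenous to $E$, whose $\GG$-orbit is finite and whose $H$-orbit sums to a divisor $D$ as in Proposition~\ref{prop:independence}.
\end{lemma}
\begin{proof}
We first show that the image of $H$ in $\operatorname{PGL}(V_\ell E)$ fixes the line $\Q_\ell v$. Let $\sigma\in H$, and let $\beta:\sigma E\to E$ be an isogeny. The group $\GG_0\cap\sigma\GG_0\sigma^{-1}$ fixes both curves and both vectors $v$, $\sigma v$. It acts on $\Hom(\sigma E,E)\simeq\Z$ by signs. A subgroup of finite index in $\GG$ therefore fixes $v$ and $\beta\sigma v$. If these vectors were independent, the subgroup would fix $\mu_{\ell^\infty}$ by the Weil pairing. But $L/K$ is unramified at $\ell$, so $[L(\mu_{\ell^n}):L]$ is unbounded. This proves the assertion.

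Now apply Lemma~\ref{lem:tree}(i). In $\mathcal T_\ell$, the group $H$ fixes a point and the end defined by $\Q_\ell v$. It fixes the ray joining them, and hence fixes a vertex $y_\ell$. For $q\neq\ell$, let $y_q$ be a fixed vertex if one exists, choosing $[T_qE]$ whenever possible. For the finitely many remaining $q$, let $y_q$ be an endpoint of a stable edge. Let $N$ be the product of these remaining primes.

Let $E'$ be the curve corresponding to $(y_q)$, and let $C\subset E'$ be the cyclic subgroup of order $N$ defined by the stable edges. Write $E'=E/B$ with $B$ finite, and choose a marking $v'$ on the image of $\Q_\ell v$. The stabilizer of $B$ in $\GG_0$ fixes $x=(E',v')$. Thus the $\GG$-orbit of $x$ is finite.

Each $\sigma\in H$ sends $E'$ to a curve isomorphic to $E'/C[m]$ for some $m\mid N$. It also preserves the marked line, and $\pi_m$ is an isomorphism on $\ell$-adic Tate modules. Hence
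\[
 \sigma x=(E'/C[m],\;u\pi_mv')
\]
for some $u\in\Z_\ell^\times$. Suppose $\sigma$ and $\sigma'$ give the same $m$, with units $u$ and $u'$. Scaling the marking commutes with $\GG$, so $\sigma^{-1}\sigma'x=(E',(u'/u)v')$. Since the orbit of $x$ is finite and $\operatorname{Aut}(E')=\{\pm1\}$, the ratio $u'/u$ is a root of unity. By (A4), $\psi(u)=\psi(u')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Keep the assumptions of this section, and take $x$ and $D$ from Lemma~\ref{lem:normal-form}. Let $Z$ be the sum of the $\GG$-orbit of $x$. The terms of $Z$ isogenous to $E$ are exactly those of $D$. For every $t$, the point $\varphi_t(Z)$ lies in $A(\Omega)^\GG$.

After multiplying $\theta=\sum n_\gamma\gamma$ by an element of $\Gamma$, we may assume $n_1\neq0$. Choose lifts $\sigma_\gamma\in G_K$ of the elements in its support, with $\sigma_1=1$. Equation~\eqref{eq:ultra-relation} gives
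\[
 \varphi_t(n_1D+D')=0\quad\text{for all }t\geq0,
 \qquad
 D'=n_1(Z-D)+\sum_{\gamma\neq1}n_\gamma\sigma_\gamma Z.
\]
As $G_K$ normalizes $\GG$, each curve in $\sigma_\gamma Z$ is isogenous to $\tau\sigma_\gamma E$ for some $\tau\in\GG$. By Lemma~\ref{lem:separation}, all the $j$-invariants involved are transcendental, and no curve in $D'$ is isogenous to $E$. This contradicts Proposition~\ref{prop:independence}.

Hence $L$ has property (B), which completes the induction. Taking $L=\M$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorem~\ref{thm:general} with Proposition~\ref{prop:admissible}.
\end{proof}

\section{Further questions}\label{sec:questions}

For abelian $K$, Theorem~\ref{thm:main} reduces uniform boundedness of the prime-to-$p$ torsion over $\M$ to the exclusion of points of large prime order. Our method does not settle this. The form $f$ varies with $\ell$, we have no bound on the length of $\theta$, and prime level supplies too few degeneracy maps. Nor does the proof give an explicit value of $k$.

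The case $\ell=p$ also remains to be decided for non-CM curves. For curves over $\Q$, quadratic $K$, and $p=2,3$, bounds are given in \cite[Theorem~1.3(iv)]{XY}. For curves over $\M$, Lemma~\ref{lem:descent} is no longer available, because a $\Z_p$-extension can act on a cyclic group of $p$-power order through a character of unbounded order.

\end{document}
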